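\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{corB}{Corollary \ref{discrete}}
\newtheorem*{thmC}{Theorem \ref{necessary}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Exceptional poles and symplectic periods of unitary representations of quaternionic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field. Every irreducible unitary representation of $GL(n,D)$ is a product of twisted Speh representations. We determine, in terms of these factors, which ones carry a nonzero $Sp(n,D)$-invariant linear form. There is no restriction on $n$ or on $p$. The case of the discrete series is a conjecture of Prasad, previously established for odd $p$. The proof is local. One step involves an exceptional pole, in the sense of Cogdell--Piatetski-Shapiro and Matringe, of an integral over hermitian matrices.
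\end{abstract}

\section*{Introduction}

Let $F$ be a $p$-adic field and $D$ the quaternion division algebra over $F$. The isometry group $Sp(n,D)$ of a nondegenerate hermitian form on $D^n$ is the non-split inner form of $Sp(2n,F)$. A representation of $GL(n,D)$ is called distinguished, or is said to have a symplectic period, if it carries a nonzero $Sp(n,D)$-invariant linear form. This paper classifies the distinguished irreducible unitary representations.\\

For the split pair $(GL(2n,F),Sp(2n,F))$ the answer is known. Heumos and Rallis showed in \cite{HR} that generic representations are never distinguished. Offen and Sayag proved in \cite{OS1,OS2}, partly by global methods, that a unitary representation is distinguished exactly when each of its Speh factors $u(\delta,k)$ has $k$ even.

The group $GL(n,D)$ behaves differently, since some of its cuspidal representations are distinguished. Verma \cite{V} proved uniqueness of the invariant form, treated $n=2$, and raised the problem of classifying the distinguished unitary representations, together with conjectures due to Prasad. Sharma and Verma treated $n=3,4$ in \cite{SV1}. In \cite{SV2} they studied ladder representations and produced a family of distinguished unitary representations. Matringe, S\'echerre, Stevens and Suzuki proved in \cite{MSSS} Prasad's conjecture on the discrete series when $p$ is odd. To our knowledge, the case $p=2$ of that conjecture, and the classification of the unitary representations for any $p$, have remained open.\\

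Let $\nu$ be the absolute value of the reduced norm. If $\rho$ is cuspidal, put $s(\rho)=1$ if its Jacquet--Langlands transfer is cuspidal, and $s(\rho)=2$ otherwise. For $\rho$ unitary, let $u_\rho(l,k)$ be the Speh representation built from $k$ twists of the generalized Steinberg representation $St_l(\rho)$. An irreducible unitary representation is a product of factors $\nu^\beta u_\rho(l,k)$ with $\beta$ real and $|\beta|<s(\rho)/2$.

\begin{thmA}
An irreducible unitary representation of $GL(n,D)$ is distinguished if and only if its factors can be grouped into blocks of the following forms, where a factor $u_\rho(0,k)$ is to be omitted:
\begin{itemize}
\item[(A)] $\nu^\beta u_\rho(l,k)$, with $s(\rho)=1$ and $k$ even;
\item[(B)] $\nu^\beta u_\rho(l+1,k)\times\nu^\beta u_\rho(l,k)$, with $s(\rho)=2$ and $l\geq 0$;
\item[(C)] $\nu^\beta u_\rho(l,k)\times\nu^{\beta-1}u_\rho(l,k)$, with $s(\rho)=2$.
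\end{itemize}
\end{thmA}

So, unlike in the split case, distinction cannot be tested factor by factor. The tempered case is made explicit in Corollary \ref{tempered}. The case of a single tempered factor is Prasad's conjecture.

\begin{corB}
For every $p$, a discrete series representation of $GL(n,D)$ is distinguished if and only if it is cuspidal and its Jacquet--Langlands transfer is not cuspidal.
\end{corB}

The ``only if'' part of the main theorem comes from a constraint on all irreducible representations. We write $Z(\m)$ for the representation with Zelevinsky multisegment $\m$, and $e_\m(\Delta)$ for the multiplicity of a segment $\Delta$ in $\m$.

\begin{thmC}
Suppose that $Z(\m)$ is distinguished. Then every segment of $\m$ with $s=1$ has even cardinality, and $e_\m(\Delta)\geq\min(e_\m(\nu\Delta),e_\m(\nu^{-1}\Delta))$ for every segment $\Delta$ with $s=2$.
\end{thmC}

One step of our proof has a parallel in Matringe's paper \cite{M}, which carries the method of Cogdell and Piatetski-Shapiro \cite{CP} over to Asai $L$-functions. There, a pole of a family of integrals is exceptional when its polar part sees only the value of the test function at the origin. Such poles detect distinction, the remaining poles are accounted for by derivatives, and a functional equation fixes the result. A pole of the same kind occurs here for another integral. A distinguished cuspidal $\rho$ gives a zeta integral over hermitian matrices with an exceptional pole, and this pole prevents the period over the open orbit from extending to $\nu\rho\times\rho$. The rest of the proof uses Jacquet modules and the comparison of the two orders in which an irreducible product can be written.

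Several ideas are borrowed. The use of homology on the orbit filtration goes back to Blanc and Delorme \cite{BD}. The parity condition for $s=1$ follows the argument of Mitra, Offen and Sayag \cite{MOS} in the split case. Those blocks which are ladder representations are among the representations studied in \cite{SV2}. The shape of the blocks (B), and the idea of removing extreme segments first, were suggested by the non-tempered branching laws of Gan, Gross and Prasad \cite{GGP} and their proof by Gurevich \cite{Gu} and Chan \cite{Ch}. We use no result of \cite{MSSS,SV1,SV2} or of these last three papers.\\

Section 1 recalls the classification of representations of $GL(n,D)$ and describes the orbit filtration of an induced representation.

Section 2 studies the exceptional pole and determines the distinguished cuspidal representations.

Section 3 treats the cases $s=1$ and $s=2$ in turn, and ends with the classification.

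\section{Preliminary results}

\subsection{Groups, representations and homology}

The field $F$ is a finite extension of $\mathbb{Q}_p$, with uniformizer $\varpi$ and residue field of cardinality $q$. For a matrix $g$ over $D$, we write $g^*$ for its conjugate transpose. Put $G_n=GL(n,D)$ and $\theta(g)=(g^*)^{-1}$, and let $H_n=Sp(n,D)$ be the group of fixed points of $\theta$. The reduced norm $D^\times\to F^\times$ is onto, so nondegenerate hermitian forms are classified by their rank. The isometry group of any of them is therefore conjugate to some $H_n$.

Representations are smooth and complex, and cuspidal representations are irreducible. We write $\times$ for normalized parabolic induction, and $r_{a,b}$ for the normalized Jacquet functor from $G_{a+b}$ to $G_a\times G_b$. The group $G_0$ is trivial, and its trivial representation is distinguished. If $\pi$ is irreducible, then by \cite{MS}
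\begin{equation}\label{dual}
\pi\circ\theta\simeq\pi^\vee .
\end{equation}
The support of a representation of finite length is the set of cuspidal representations which occur in the cuspidal supports of its irreducible subquotients.\\

Let $H_i(G,\cdot)$ be the left derived functors of coinvariants on smooth representations of $G$ (see \cite{BD}). For a representation $\pi$ of $G_n$ we put
$$h_i(\pi)=H_i(H_n,\pi),\qquad d(\pi)=\dim h_0(\pi).$$
Thus $\pi$ is distinguished if and only if $d(\pi)>0$. Twisting by a power of $\nu$ does not change $h_i(\pi)$. A distinguished representation of finite length has a distinguished irreducible subquotient. Besides Shapiro's lemma and the K\"unneth formula, we use the following standard facts.

\begin{itemize}
\item[(H1)] One has $h_i=0$ when $i$ exceeds the split rank of $H_n$. This follows from the resolution given by the building.
\item[(H2)] If $\rho$ is cuspidal, then $h_i(\rho)=0$ for $i>0$. Indeed $\rho$ is projective as a representation of $\ker\nu$, which contains $H_n$.
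\item[(H3)] Let $\sigma$ and $\tau$ be irreducible representations of $G_c$. The space $H_i(G_c,\sigma\otimes\tau)$ has dual $\mathrm{Ext}^i_{G_c}(\tau,\sigma^\vee)$, so it vanishes unless $\tau$ and $\sigma^\vee$ have the same cuspidal support. If $\rho$ is cuspidal, $H_i(G_c,\rho\otimes\rho^\vee)$ has dimension $1$ for $i=0,1$ and vanishes for $i>1$.
\end{itemize}

\subsection{Classification of irreducible and of unitary representations}

The facts below are due to Zelevinsky in the split case. For $D$ we refer to \cite{T,LM}.

Let $\rho$ be cuspidal, $s=s(\rho)$, and $\rho_a=\nu^a\rho$ for $a$ real. If $\rho'$ is cuspidal, $\rho\times\rho'$ is reducible if and only if $\rho'\simeq\rho_{\pm s}$. We call $\{\rho_a,\ a\in b+s\Z\}$ a \emph{line} and $\{\rho_a,\ a\in b+\Z\}$ a \emph{class}. When $s=2$, a class is the union of two lines, which are exchanged by $\nu$.

A segment is a set $[a,b]=\{\rho_a,\rho_{a+s},\dots,\rho_b\}$, with beginning $a$ and end $b$. We let $[a,a-s]$ be empty. Two segments are linked if their union is a segment and neither contains the other. The one with the smaller beginning is then said to precede the other. The irreducible representations are the $Z(\m)$, where $\m$ is a multisegment, that is, a finite formal sum of segments.

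\begin{itemize}
\item[(Z1)] The nonzero representations $r_{i,j}(Z[a,b])$ are the $Z[a,u]\otimes Z[u+s,b]$, for $u=a-s,a,\dots,b$.

\item[(Z2)] If $\Delta$ and $\Delta'$ are linked, $Z(\Delta)\times Z(\Delta')$ has length two. Its constituents are $Z(\Delta+\Delta')$ and $Z(\Delta\cup\Delta')\times Z(\Delta\cap\Delta')$.

\item[(Z3)] Write $\m=\Delta_1+\dots+\Delta_t$ so that $\Delta_j$ does not precede $\Delta_i$ for $i<j$. Within a class, this holds if the beginnings are nondecreasing, or if the ends are. Then $Z(\m)$ is the unique irreducible quotient of $Z(\Delta_1)\times\dots\times Z(\Delta_t)$, and the unique irreducible subrepresentation of the product in the opposite order. Consequently, if $\m_1=\Delta_1+\dots+\Delta_i$ and $\m_2=\m-\m_1$, then $Z(\m)$ is a quotient of $Z(\m_1)\times Z(\m_2)$ and embeds in $Z(\m_2)\times Z(\m_1)$.

\item[(Z4)] For all $\m_1$ and $\m_2$, the representation $Z(\m_1+\m_2)$ is a subquotient of $Z(\m_1)\times Z(\m_2)$. This product is irreducible if no segment of $\m_1$ is linked to a segment of $\m_2$. The product of two essentially square-integrable representations attached to unlinked segments is also irreducible. An irreducible product does not depend on the order of its factors.

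\item[(Z5)] (Geometric lemma.) The representation $r_{a,b}(\pi_1\times\dots\times\pi_t)$ has a filtration with graded pieces $(\sigma_1\times\dots\times\sigma_t)\otimes(\tau_1\times\dots\times\tau_t)$. Here $\sigma_i\otimes\tau_i$ runs through the composition factors of the $r_{a_i,b_i}(\pi_i)$, with $\sum a_i=a$.
\end{itemize}

Now let $\rho$ be unitary, and let $St_l(\rho)$ be the discrete series representation attached to the segment with $l$ elements centred at $0$. The Speh representation $u_\rho(l,k)$ is the Langlands quotient of
$$\nu^{s(k-1)/2}St_l(\rho)\times\nu^{s(k-3)/2}St_l(\rho)\times\dots\times\nu^{s(1-k)/2}St_l(\rho).$$
Let $R_k(\gamma)$ be the segment with $k$ elements centred at $\gamma$. The M\oe glin--Waldspurger algorithm \cite{BR1} gives
\begin{equation}\label{speh}
\nu^\beta u_\rho(l,k)=Z\Big(\sum_{\gamma\in I}R_k(\gamma)\Big),\qquad I=\Big\{\beta+\tfrac{s(1-l)}2,\ \beta+\tfrac{s(3-l)}2,\ \dots,\ \beta+\tfrac{s(l-1)}2\Big\}.
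\end{equation}
We call $I$ the set of centres of this representation. The following is part of the description of the unitary dual, conjectured by Tadi\'c in \cite{T}.

\begin{thm}[\cite{Se,BHLS}]\label{unitarydual}
Every irreducible unitary representation of $G_n$ is a product of representations $\nu^\beta u_\rho(l,k)$, with $\rho$ unitary cuspidal, $\beta$ real and $|\beta|<s(\rho)/2$.
\end{thm}

By (Z4), its multisegment is the sum of the multisegments (\ref{speh}) of its factors.

\subsection{Known results about distinguished representations}

We need two results. The first is the uniqueness theorem of \cite{V}.

\begin{thm}\label{one}
If $\pi$ is irreducible, then $d(\pi)\leq1$.
\end{thm}

The second is obtained by continuing the period over the open orbit along unramified twists and taking a leading term. See \cite{BD} and \cite[Section 7]{O}.

\begin{thm}\label{hered}
If $\pi_1$ and $\pi_2$ are distinguished and of finite length, then $\pi_1\times\pi_2$ is distinguished.
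\end{thm}

\subsection{Orbits and Jacquet modules}

\begin{prop}\label{orbits}
Let $\pi_1$ and $\pi_2$ be representations of $G_{n_1}$ and $G_{n_2}$, and put $n=n_1+n_2$. Then $\pi_1\times\pi_2$ has an $H_n$-stable filtration with graded pieces $I_c$, for $0\leq c\leq\min(n_1,n_2)$. The piece $I_0$ is a subspace, the last piece is a quotient, and
$$H_i(H_n,I_c)\simeq H_i\big(G_c\times H_{n_1-c}\times H_{n_2-c},\ \nu^{-1}\otimes r_{c,n_1-c}(\pi_1)\otimes r_{n_2-c,c}(\pi_2)\big).$$
Here $g\in G_c$ acts by $\nu(g)^{-1}$, by $g$ on the first slot of $r_{c,n_1-c}(\pi_1)$, and by $\theta(g)$ on the second slot of $r_{n_2-c,c}(\pi_2)$.
\end{prop}

\begin{proof}
The flag variety consists of the subspaces $W$ of dimension $n_1$ of the hermitian space $D^n$. Put $W_0=W\cap W^\perp$. By Witt's theorem, the $H_n$-orbit of $W$ is determined by $c=\dim W_0$, and every $c$ in the given range occurs. The union of the orbits of index at most $c$ is open. We filter by the support of sections.

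Let $Q$ be the stabilizer in $G_n$ of the flag $W_0\subset W\subset W_0^\perp$. Its Levi quotient is $G_c\times G_{n_1-c}\times G_{n_2-c}\times G_c$. The stabilizer of $W$ in $H_n$ is
$$S=(G_c\times H_{n_1-c}\times H_{n_2-c})\ltimes N\subset Q,$$
where $G_c$ is embedded by $g\mapsto(g,1,1,\theta(g))$, and $N$ is the unipotent radical of the stabilizer of $W_0$ in $H_n$.

The group $N$ is an extension of $\mathrm{Hom}_D(W_0^\perp/W_0,W_0)$ by the space of skew-hermitian matrices of size $c$, which has dimension $c(2c+1)$ over $F$. The space $W_0^\perp/W_0$ is the orthogonal sum of $W/W_0$ and $W^\perp/W_0$. Hence $N$ maps onto the unipotent radical of the image of $Q$ in $G_{n_1}\times G_{n_2}$. For $g\in G_c$, the modulus characters are
$$\delta_S(g)=\nu(g)^{2(n-2c)+2c+1},\qquad \delta_Q^{1/2}(g)=\nu(g)^{2(n-c)},$$
so that $\delta_Q^{1/2}\delta_S^{-1}=\nu^{-1}$. The formula follows from Shapiro's lemma and the exactness of $N$-coinvariants.
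\end{proof}

\begin{df}
A pair $(\pi_1,\pi_2)$ of representations of finite length is \emph{separated} if the following holds. For every $c>0$, and all composition factors $\sigma\otimes\sigma'$ of $r_{c,n_1-c}(\pi_1)$ and $\tau'\otimes\tau$ of $r_{n_2-c,c}(\pi_2)$, the representations $\nu^{-1}\sigma$ and $\tau$ have different cuspidal supports.
\end{df}

For example, the pair is separated if $\nu^{-1}\pi_1$ and $\pi_2$ have disjoint supports. The notion depends on the order of the pair.

\begin{cor}\label{tools}
a) If $(\pi_1,\pi_2)$ is separated, then $h_*(\pi_1\times\pi_2)\simeq h_*(\pi_1)\otimes h_*(\pi_2)$ as graded spaces.\\
b) Let $\pi$, $\sigma$ and $\sigma'$ be irreducible, with $\sigma'$ distinguished. If $\pi$ embeds in $\nu\sigma\times\sigma'$, then $\pi\times\sigma$ is distinguished. If $\pi$ embeds in $\sigma'\times\sigma$, then $\nu\sigma\times\pi$ is distinguished. In particular $\nu\sigma\times\sigma$ is distinguished.
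\end{cor}

\begin{proof}
In a), the pieces $I_c$ with $c>0$ have no homology, by (\ref{dual}) and (H3). In b), Frobenius reciprocity shows that the relevant Jacquet module of $\pi$ maps onto $\nu\sigma\otimes\sigma'$, respectively $\sigma'\otimes\sigma$. By (\ref{dual}), the last piece of the filtration then has nonzero coinvariants, and this piece is a quotient.
\end{proof}

\section{Exceptional poles and cuspidal representations}

\subsection{A zeta integral over hermitian matrices}

In this subsection, $\rho$ is a distinguished unitary cuspidal representation of $G_r$, and $\ell$ is a nonzero $H_r$-invariant form on it. Let $\mathcal{H}$ and $\mathcal{S}$ be the spaces of hermitian and of skew-hermitian matrices of size $r$. Let $X$ be the set of invertible elements of $\mathcal{H}$. The map $g\mapsto g^*g$ identifies $H_r\backslash G_r$ with $X$, and we let $dy$ be an invariant measure on $X$. For $v\in\rho\otimes\rho$, define a locally constant function on $X$ by
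$$W_v(g^*g)=(\ell\otimes\ell)\big((\rho(g)\otimes\rho(\theta(g)))v\big).$$
It satisfies $W_v(t^2y)=W_v(y)$ for $t\in F^\times$.

\begin{LM}\label{coeff}
The support of $W_v$ is compact modulo $F^\times$. Moreover, one can choose $v$ so that $W_v$ is nonnegative and not identically zero.
\end{LM}

\begin{proof}
By Schur orthogonality, there are $u\in\rho$ and $u'\in\rho^\vee$ such that, for all $v_1\in\rho$,
$$v_1=\int_{G_r/F^\times}\langle\rho(g)v_1,u'\rangle\,\rho(g^{-1})u\,dg.$$
Apply $\ell$ and integrate first over $H_r$. We find that $v_1\mapsto\int_{H_r}\langle\rho(h)v_1,u''\rangle dh$ is nonzero for some $u''\in\rho^\vee$. By Theorem \ref{one}, this form is a multiple of $\ell$. So $g\mapsto\ell(\rho(g)v_1)$ has compact support modulo $F^\times H_r$, which gives the first assertion.

The functions $g\mapsto\overline{\ell(\rho(g)v_1)}$ form a copy of $\rho^\vee$ in $C^\infty(H_r\backslash G_r)$. By (\ref{dual}), so do the functions $g\mapsto\ell(\rho(\theta(g))v_2)$. The two copies coincide by Theorem \ref{one}. Given $v_1\neq0$, we can therefore choose $v_2$ such that $W_{v_1\otimes v_2}(g^*g)=|\ell(\rho(g)v_1)|^2$.
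\end{proof}

Fix such a vector $v_0$. For $\phi\in C_c^\infty(\mathcal{H})$, put
$$\Psi(\phi,z)=\int_X\phi(y)W_{v_0}(y)\nu(y)^z\,dy .$$
If $\phi(0)=0$, the integrand has compact support in $X$, so $\Psi(\phi,z)$ is entire. Let $L$ be a lattice in $\mathcal{H}$ and put $\phi_0=\mathbf{1}_L-\mathbf{1}_{\varpi^2L}$. The support of $\phi_0$ is a fundamental domain for $\varpi^{2\Z}$ acting on $\mathcal{H}-\{0\}$. Hence
\begin{equation}\label{pole}
\Psi(\mathbf{1}_L,z)=\frac{\Psi(\phi_0,z)}{1-q^{-4rz}}\quad\text{for }\mathrm{Re}(z)>0,\qquad\text{and}\qquad\Psi(\phi_0,0)>0.
\end{equation}
Thus the family $\Psi(\phi,z)$ has a simple pole at $z=0$, and its residue is a nonzero constant times $\phi(0)$. This is an exceptional pole in the sense of \cite{CP,M}. It has the following consequence.

\begin{prop}\label{exc}
If $\rho$ is cuspidal and distinguished, then $d(\nu\rho\times\rho)=1$, and $h_i(\nu\rho\times\rho)=0$ for $i>0$.
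\end{prop}

\begin{proof}
After a twist we may assume that $\rho$ is unitary. Let $I=\nu\rho\times\rho$, induced from the upper triangular parabolic subgroup $P$ of $G_{2r}$. We replace $H_{2r}$ by its conjugate
$$H=\{g,\ gwg^*=w\},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In Proposition \ref{orbits}, the pieces $I_c$ with $0<c<r$ have no homology, since $\rho$ is cuspidal. By (H2) and Theorem \ref{one}, the homology of $I_0$ is $\C$ in degree $0$. By (H3), the homology of $I/I_0$ is $\C$ in degrees $0$ and $1$.

It is enough to show that every $H$-invariant form $\lambda$ on $I$ vanishes on $I_0$. Indeed, the connecting map $H_1(H,I/I_0)\to H_0(H,I_0)$ is then onto, hence bijective, and the long exact sequence gives the result.\\

\emph{Coordinates.} For $Y\in M_r(D)$ and $g\in G_r$, put
$$n(Y)=\begin{pmatrix}1&0\\Y&1\end{pmatrix},\qquad\iota(g)=\begin{pmatrix}g&0\\0&\theta(g)\end{pmatrix}.$$
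The group $H$ contains $\iota(G_r)$ and $n(\mathcal{S})$, and one has
$$n(Y)\,w\,n(Y)^*=\begin{pmatrix}0&1\\1&Y+Y^*\end{pmatrix},\qquad n(Y)\iota(g)=\iota(g)\,n(g^*Yg).$$
So $Pn(Y)$ lies in the orbit of index $r-\mathrm{rank}(Y+Y^*)$. In particular every orbit meets this chart.

For $\Phi\in C_c^\infty(M_r(D))$ and $v\in\rho\otimes\rho$, let $f_{\Phi,v}\in I$ be the section supported on the chart such that $f_{\Phi,v}(n(Y))=\Phi(Y)v$. We attach to $\Phi$ the function $\phi(y)=\int_{\mathcal{S}}\Phi(y+a)da$ on $\mathcal{H}$. For $f\in I$ one has
\begin{equation}\label{levi}
f(\iota(g)x)=\nu(g)^{2r+1}(\rho(g)\otimes\rho(\theta(g)))f(x),
\end{equation}
and $\nu(g)^{2r+1}$ is also the Jacobian of $a\mapsto g^*ag$ on $\mathcal{S}$.\\

\emph{The period over the open orbit.} Put $\eta=n(1)$. The group $P\cap\eta H\eta^{-1}$ projects isomorphically onto the subgroup $H_r\times H_r$ of the Levi quotient. So the invariant forms on $I_0$ are the multiples of
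$$J(f)=\int_{(\eta^{-1}P\eta\cap H)\backslash H}(\ell\otimes\ell)(f(\eta h))\,dh.$$
The part of the open orbit lying in the chart consists of the points $P\eta\,\iota(g)n(a)=Pn(g^*g+a)$, with $g\in H_r\backslash G_r$ and $a\in\mathcal{S}$. In these coordinates the invariant measure is $\nu(g)^{-(2r+1)}dg\,da$. By (\ref{levi}), for a suitable normalization,
\begin{equation}\label{J}
J(f_{\Phi,v})=\int_X\phi(y)W_v(y)\,dy .
\end{equation}

Let $I'\subset I$ be the space of sections which vanish on the closed orbit. It is spanned by the $H$-translates of the sections $f_{\Phi,v}$ with $\Phi$ vanishing on $\mathcal{S}$. For these sections the integrand of $J$ has compact support, by Lemma \ref{coeff}. Hence $J$ converges absolutely on $I'$ and defines an invariant form there. Since $I'/I_0$ has no invariant form, $\lambda$ agrees on $I'$ with $\kappa J$ for some constant $\kappa$.\\

\emph{The obstruction.} As $\lambda$ is invariant under $n(\mathcal{S})$, the number $\lambda(f_{\Phi,v_0})$ depends only on $\phi$. Call it $T(\phi)$. Let $t\in F^\times$. By (\ref{levi}), translating $f_{\Phi,v_0}$ by $\iota(t)$ replaces $\phi(y)$ by $\phi(t^2y)$, because the factor $\nu(t)^{2r+1}$ cancels the Jacobian. Therefore $T(\mathbf{1}_L)=T(\mathbf{1}_{\varpi^2L})$, that is, $T(\phi_0)=0$.

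On the other hand $\phi_0$ vanishes near $0$, so it comes from a section in $I'$. By (\ref{J}), $T(\phi_0)=\kappa\Psi(\phi_0,0)$. Now (\ref{pole}) gives $\kappa=0$.
\end{proof}

\subsection{Distinguished cuspidal representations}

\begin{thm}\label{cusp}
A cuspidal representation $\rho$ of $G_r$ is distinguished if and only if $s(\rho)=2$.
\end{thm}

\begin{proof}
Suppose that $s(\rho)=2$. The representation $\rho_1\times\rho_0$ is distinguished by Corollary \ref{tools} b). It is irreducible, hence isomorphic to $\rho_0\times\rho_1$. The pair $(\rho_0,\rho_1)$ is separated, so $d(\rho)^2>0$.\\

Now suppose that $s(\rho)=1$, and assume for a contradiction that $\rho$ is distinguished. Put $Z=Z[0,1]$, and let $St$ be the other constituent of $\rho_0\times\rho_1$. It is essentially square-integrable, and $r_{r,r}(St)=\rho_1\otimes\rho_0$. We have exact sequences
$$0\to Z\to\rho_0\times\rho_1\to St\to0,\qquad 0\to St\to\rho_1\times\rho_0\to Z\to0.$$
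Both middle terms have homology only in degree $0$. For the first this follows from Corollary \ref{tools} a) and (H2), and for the second from Proposition \ref{exc}. So $h_i(St)\simeq h_{i+1}(Z)\simeq h_{i+2}(St)$ for $i\geq1$. By (H1), $h_i(St)=0$ for $i\geq 1$.

By Corollary \ref{tools} b), $St\times\rho_0$ is distinguished. By (Z4) it is irreducible and isomorphic to $\rho_0\times St$. The pair $(\rho_0,St)$ is separated, so $St$ is distinguished.

Consider now the exact sequence
$$0\to Z\times\rho_{-1}\to\rho_0\times\rho_1\times\rho_{-1}\to St\times\rho_{-1}\to0.$$
The pair $(St,\rho_{-1})$ is separated: only $c=r$ has to be considered, and then $\nu^{-1}\sigma=\rho_0$. Hence $St\times\rho_{-1}$ is distinguished and $h_1(St\times\rho_{-1})=0$. The representation $Z\times\rho_{-1}$ is distinguished by Corollary \ref{tools} b), since $Z$ embeds in $\nu\rho_{-1}\times\rho_1$. It follows that $d(\rho_0\times\rho_1\times\rho_{-1})\geq2$.

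But $\rho_1\times\rho_{-1}$ is irreducible, so the middle term is isomorphic to $(\rho_0\times\rho_{-1})\times\rho_1$. The pair $(\rho_0\times\rho_{-1},\rho_1)$ is separated, and Proposition \ref{exc} gives
$$d(\rho_0\times\rho_1\times\rho_{-1})=d(\rho_0\times\rho_{-1})\,d(\rho_1)=1.$$
This is a contradiction.
\end{proof}

\section{Distinguished unitary representations}

\subsection{Removing extreme segments}

Write a multisegment as $\m=\sum\m_C$, where $C$ runs through the classes and $\m_C$ is supported in $C$. Then $Z(\m)$ is the product of the $Z(\m_C)$, and Corollary \ref{tools} a) gives
\begin{equation}\label{classes}
d(Z(\m))=\prod_C d(Z(\m_C)).
\end{equation}
We may therefore work in one class at a time.

\begin{LM}\label{trunc}
Let $\m$ be supported in one class, and suppose that $Z(\m)$ is distinguished.\\
a) For every segment $\Delta$ of $\m$, the representation $Z(\Delta)$ is distinguished.\\
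b) Let $x\leq y$, and let $\m_{x,y}$ be the sum, with multiplicities, of the segments $[a,b]$ of $\m$ such that $x\leq a$ and $b\leq y$. Then $Z(\m_{x,y})$ is distinguished.
\end{LM}

\begin{proof}
Let $\Delta=[a,b]$ be a segment of $\m$ with minimal beginning. By (Z3), $Z(\m)$ is a quotient of $Z(\Delta)\times Z(\m-\Delta)$. By (Z1), for $c>0$ the first slot of a Jacquet module of $Z(\Delta)$ has $\rho_a$ in its support, whereas $\rho_{a-1}$ is not in the support of $\m$. The pair is thus separated, so $Z(\Delta)$ and $Z(\m-\Delta)$ are distinguished.

If instead $\Delta$ has maximal end, then $Z(\m)$ is a quotient of $Z(\m-\Delta)\times Z(\Delta)$. This pair is separated because $\rho_{b+1}$ is not in the support of $\m$, and the same conclusion holds. Both assertions follow by repeating these two operations.
\end{proof}

\subsection{The case $s(\rho)=1$}

\begin{prop}\label{sone}
Suppose that $s(\rho)=1$.\\
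a) The representation $Z[0,k-1]$ is distinguished if and only if $k$ is even.\\
b) If $k$ is even, then $u_\rho(l,k)$ is distinguished for every $l$.
\end{prop}

\begin{proof}
a) We use induction on $k$. The case $k=0$ is trivial, and the case $k=1$ is Theorem \ref{cusp}.

Let $k\geq3$ be odd. By (Z2) and (Z3), $Z[0,k-1]$ is a quotient of $\rho_{k-1}\times Z[0,k-2]$. Apply Proposition \ref{orbits} to this product. The open piece has no coinvariants, since $\rho$ is not distinguished. The intermediate pieces have none, since $\rho$ is cuspidal. The coinvariants of the last piece are $h_0(Z[0,k-3])$, which is zero by induction.

Let $k\geq2$ be even. The representation $Z[1,k-1]$ embeds in $\rho_1\times Z[2,k-1]$. So $Z[1,k-1]\times\rho_0$ is distinguished, by induction and Corollary \ref{tools} b). Its constituent $Z([1,k-1]+[0,0])$ is not distinguished, by Lemma \ref{trunc} a). Hence its other constituent $Z[0,k-1]$ is.\\

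b) Put $\Delta_i=[i,i+k-1]$. By (\ref{speh}), it suffices to show that $Z(\Delta_0+\dots+\Delta_{l-1})$ is distinguished. We use induction on $l$, the case $l=1$ being a). Let $l\geq 2$ and put $U=Z(\Delta_1+\dots+\Delta_{l-1})$.

Say that a representation ends in $\rho_t$ if one of its Jacquet modules has a composition factor $\sigma\otimes\rho_t$. We claim that $U$ can only end in $\rho_k$. By (Z1), (Z4) and (Z5), $U$ can only end in the last element of some $\Delta_i$. Let $i\geq2$ and $t=i+k-1$. In the Jacquet modules of
$$Z(\Delta_{i-1})\times Z(\Delta_i)\qquad\text{and}\qquad Z(\Delta_{i-1}\cup\Delta_i)\times Z(\Delta_{i-1}\cap\Delta_i),$$
the terms ending in $\rho_t$ are the same, namely $(Z(\Delta_{i-1})\times Z[i,t-1])\otimes\rho_t$. By (Z2), $Z(\Delta_{i-1}+\Delta_i)$ does not end in $\rho_t$. Since $U$ is a subquotient of the product of $Z(\Delta_{i-1}+\Delta_i)$ with the other $Z(\Delta_j)$, it does not end in $\rho_t$ either. This proves the claim.

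By induction and Theorem \ref{hered}, $Z(\Delta_0)\times U$ is distinguished. It therefore has a distinguished irreducible subquotient $Z(\n)$. The multisegment $\n$ has exactly one segment $[0,t]$ containing $\rho_0$. Put $\n'=\n-[0,t]$. By (Z3), $Z(\n')\otimes Z[0,t]$ occurs in a Jacquet module of $Z(\Delta_0)\times U$.

In (Z5), the second slot must contain $\rho_0$, so it receives the whole of $Z(\Delta_0)$. Hence $t\geq k-1$. If $t\geq k$, then $U$ ends in $\rho_t$, so $t=k$ by the claim. But $[0,k]$ has odd cardinality, which contradicts a) and Lemma \ref{trunc} a). So $t=k-1$, and $U$ contributes nothing to the second slot. Thus $Z(\n')=U$ and $\n=\Delta_0+\dots+\Delta_{l-1}$.
\end{proof}

\subsection{The case $s(\rho)=2$}

Throughout this subsection $s(\rho)=2$, so the elements of a segment are spaced by $\nu^2$.

\begin{prop}\label{stwo}
For every segment $\Delta$, one has $d(Z(\Delta))=1$. The blocks of the forms (B) and (C) are distinguished.
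\end{prop}

\begin{proof}
We show by induction on $j\geq0$ that $Z[0,2j]$ is distinguished, starting from the empty segment. It embeds in $Z[0,2j-2]\times\rho_{2j}$. So $\rho_{2j+1}\times Z[0,2j]$ is distinguished by Corollary \ref{tools} b). The two factors lie on different lines, hence this product is isomorphic to $Z[0,2j]\times\rho_{2j+1}$. That pair is separated, since $\rho_{-1}\neq\rho_{2j+1}$. So $Z[0,2j]$ is distinguished, and $d(Z[0,2j])=1$ by Theorem \ref{one}.

By (\ref{speh}) and (Z3), $u_\rho(l+1,k)$ embeds in $\nu u_\rho(l,k)\times Z(R_k(-l))$. Corollary \ref{tools} b) then shows that $u_\rho(l+1,k)\times u_\rho(l,k)$ is distinguished. This gives (B). A block (C) has the form $\nu\sigma\times\sigma$ with $\sigma$ irreducible, so the same corollary applies.
\end{proof}

\begin{prop}\label{exact}
On representations of finite length supported in a given line, $d$ is additive in exact sequences and multiplicative in products. If $\Delta$ and $\Delta'$ are linked, then $d(Z(\Delta+\Delta'))=0$.
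\end{prop}

\begin{proof}
Any two representations supported in the line form a separated pair. This gives multiplicativity. Together with (H2), it also shows that $h_i(I)=0$ for $i>0$ when $I$ is a product of cuspidal representations of the line.

We prove that $h_i$ vanishes on our category for $i\geq1$, by descending induction on $i$, starting from (H1). It suffices to treat an irreducible $\pi$. Embed it in a product $I$ as above. The exact sequence $h_{i+1}(I/\pi)\to h_i(\pi)\to h_i(I)$ shows that $h_i(\pi)=0$. Additivity follows.

Finally, (Z2) and Proposition \ref{stwo} give $d(Z(\Delta+\Delta'))=1-1=0$.
\end{proof}

The next statement is the main step of the classification.

\begin{prop}\label{ineq}
Let $\m$ be supported in one class, and suppose that $Z(\m)$ is distinguished. Then, for every segment $\Delta$ in this class,
$$e_\m(\Delta)\geq\min\big(e_\m(\nu\Delta),e_\m(\nu^{-1}\Delta)\big).$$
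\end{prop}

\begin{proof}
Write $\Delta=[x+1,y-1]$, so that $\nu^{-1}\Delta=[x,y-2]$ and $\nu\Delta=[x+2,y]$. Let $e$ be the minimum on the right. Replacing $\m$ by $\m_{x,y}$ changes none of the three multiplicities. By Lemma \ref{trunc} b), we may therefore assume that $\m=\m_{x,y}$.

Write $\m=\m_0+\m_1$, where $\m_0$ lies on the line of $\rho_x$ and $\m_1$ on the other line. Then $Z(\m)=Z(\m_0)\times Z(\m_1)$, and every segment of $\m_1$ is contained in $\Delta$. We will construct an irreducible representation $\sigma$, and bound the multiplicity of $\nu\Delta$ in its multisegment from both sides.\\

\emph{Upper bound.} List the segments $\Delta_1,\dots,\Delta_t$ of $\m_1$ with nondecreasing ends. By (Z3), the representation
$$Z(\m_0)\times\big(Z(\Delta_1)\times\dots\times Z(\Delta_t)\big)$$
maps onto $Z(\m)$, so it is distinguished. Hence one of its pieces $I_c$ has nonzero coinvariants. In the formula of Proposition \ref{orbits}, filter the Jacquet module of $Z(\m_0)$ by a composition series, and that of the second factor by (Z5) and (Z1). Some pair of graded pieces has nonzero coinvariants. Using (\ref{dual}), we obtain:
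\begin{itemize}
\item a composition factor $\sigma\otimes\sigma'$ of a Jacquet module of $Z(\m_0)$, with $\sigma'$ distinguished;
\item final parts $\Delta_i'\subset\Delta_i$, possibly empty, and a nonzero map $Z(\Delta_1')\times\dots\times Z(\Delta_t')\to\nu^{-1}\sigma$.
\end{itemize}
The nonempty $\Delta_i'$ still have nondecreasing ends. By (Z3), $\sigma=Z(\n)$ with $\n=\sum\nu\Delta_i'$. In particular $\sigma$ is supported in $\nu\Delta$. Since $\Delta_i'=\Delta$ forces $\Delta_i=\Delta$, we have
\begin{equation}\label{upper}
e_\n(\nu\Delta)\leq e_\m(\Delta).
\end{equation}

\emph{Lower bound.} Put $E=Z([x,y-2]+[x+2,y])$. By (Z4), $Z(\m_0)$ is a subquotient of $E\times\dots\times E\times\pi_0$, with $e$ factors $E$ and with $\pi_0$ irreducible. By (Z5), $\sigma$ and $\sigma'$ are subquotients of
$$\sigma_1\times\dots\times\sigma_e\times\sigma_0\qquad\text{and}\qquad\sigma_1'\times\dots\times\sigma_e'\times\sigma_0'$$
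respectively. Here $\sigma_i\otimes\sigma_i'$ is a composition factor of a Jacquet module of $E$ for $i\geq1$, and of $\pi_0$ for $i=0$. All the $\sigma_i$ are supported in $\nu\Delta$, which does not contain $\rho_x$. All the $\sigma_i'$ are distinguished, by Proposition \ref{exact}.

In the Grothendieck group, (Z2) reads
$$E=Z[x,y-2]\times Z[x+2,y]-Z[x,y]\times Z[x+2,y-2].$$
We list the terms of the Jacquet modules whose first slot avoids $\rho_x$. For the two products they are, respectively,
\begin{align*}
&Z[x+2,u]\otimes\big(Z[x,y-2]\times Z[u+2,y]\big),&&u=x,x+2,\dots,y,\\
&Z[x+2,u]\otimes\big(Z[x,y]\times Z[u+2,y-2]\big),&&u=x,x+2,\dots,y-2.
\end{align*}
For $u<y$ the segments $[x,y-2]$ and $[u+2,y]$ are linked. Subtracting and using (Z2) again, we find that for $i\geq1$
$$\sigma_i\otimes\sigma_i'=Z[x+2,u]\otimes Z([x,y-2]+[u+2,y])$$
for some $u$ depending on $i$. If $u<y$, then $\sigma_i'$ is not distinguished, by Proposition \ref{exact}. So $u=y$, and $\sigma_i=Z(\nu\Delta)$ for $1\leq i\leq e$.

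Every segment of $\sigma_0$ is contained in $\nu\Delta$, hence is not linked to it. By (Z4), $\sigma_1\times\dots\times\sigma_e\times\sigma_0$ is irreducible, and its multisegment contains $\nu\Delta$ at least $e$ times. This multisegment is $\n$. Together with (\ref{upper}), this gives $e\leq e_\m(\Delta)$.
\end{proof}

\subsection{The classification}

Combining (\ref{classes}), Lemma \ref{trunc} a), Proposition \ref{sone} a) and Proposition \ref{ineq}, we obtain the following.

\begin{thm}\label{necessary}
If the irreducible representation $Z(\m)$ of $G_n$ is distinguished, then:
\begin{itemize}
\item[(N1)] every segment of $\m$ with $s=1$ has even cardinality;
\item[(N2)] $e_\m(\Delta)\geq\min(e_\m(\nu\Delta),e_\m(\nu^{-1}\Delta))$ for every segment $\Delta$ with $s=2$.
\end{itemize}
\end{thm}

For unitary representations, these conditions are also sufficient.

\begin{thm}\label{main}
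Let $\pi=Z(\m)$ be an irreducible unitary representation of $G_n$, written as a product as in Theorem \ref{unitarydual}. The following are equivalent.
\begin{enumerate}
\item The representation $\pi$ is distinguished.
\item The multisegment $\m$ satisfies (N1) and (N2).
\item The factors of $\pi$ can be grouped into blocks of the forms (A), (B) and (C) of the introduction.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{necessary} shows that 1 implies 2. The blocks are distinguished by Propositions \ref{sone} and \ref{stwo}, and the order of the factors of $\pi$ is irrelevant. So 3 implies 1, by Theorem \ref{hered}.

Assume 2. By (\ref{speh}) and (N1), every factor with $s(\rho)=1$ has $k$ even, so it is a block (A).

Now fix a unitary $\rho$ with $s(\rho)=2$, an integer $k$, and a coset $b+\Z$ in $\mathbb{R}$. Consider the factors $\nu^\beta u_\rho(l,k)$ of $\pi$ with $\beta\in b+\Z$. Since $|\beta|<1$, any two of these exponents $\beta$ differ by at most $1$. The set of centres of such a factor is
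$$\{\beta-l+1,\ \beta-l+3,\ \dots,\ \beta+l-1\},$$
and it lies in $b+2\Z$ or in $b+1+2\Z$. For $\gamma\in b+\Z$, the multiplicity $e_\m(R_k(\gamma))$ is the number of these sets which contain $\gamma$.

Two such sets lying in the same coset of $2\Z$ are nested. Otherwise both endpoints of one would exceed the corresponding endpoints of the other by at least $2$, and the two exponents $\beta$ would differ by at least $2$. We can therefore list the sets of the two cosets, with multiplicities, as
$$I_1\supset I_2\supset\cdots\qquad\text{and}\qquad J_1\supset J_2\supset\cdots,$$
completing both lists with empty sets.

Suppose that $\gamma-1$ and $\gamma+1$ belong to $I_t$. Then $R_k(\gamma-1)$ and $R_k(\gamma+1)$ have multiplicity at least $t$ in $\m$. By (N2), so has $R_k(\gamma)$, which means that $\gamma\in J_t$. Thus $J_t$ contains the midpoints of consecutive elements of $I_t$. The same holds with $I_t$ and $J_t$ exchanged.

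Fix $t$, and assume by symmetry that $l=|I_t|\geq|J_t|$. If $l\leq1$, each nonempty set among $I_t$ and $J_t$ corresponds to a factor $\nu^\beta u_\rho(1,k)$, which is a block (B). If $l\geq2$, then $J_t$ is a progression of step $2$ with at most $l$ elements, and it contains the $l-1$ midpoints of $I_t$. If it consists of these midpoints only, the two factors form a block (B). Otherwise $J_t=I_t\pm1$, and they form a block (C). This proves 3.
\end{proof}

\begin{cor}\label{discrete}
A discrete series representation of $G_n$ is distinguished if and only if it is cuspidal and its Jacquet--Langlands transfer is not cuspidal.
\end{cor}

\begin{proof}
Such a representation is a single factor $u_\rho(l,1)$. It is a block exactly when $l=1$ and $s(\rho)=2$.
\end{proof}

\begin{cor}\label{tempered}
Let $\pi$ be an irreducible tempered representation of $G_n$, and let $n_l(\rho)$ be the multiplicity of $St_l(\rho)$ among its factors. Then $\pi$ is distinguished if and only if every $\rho$ which occurs has $s(\rho)=2$, and
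$$n_l(\rho)-n_{l+1}(\rho)+n_{l+2}(\rho)-\cdots\geq0\qquad\text{for all }\rho\text{ and all }l\geq1.$$
\end{cor}

\begin{proof}
All the factors have $\beta=0$ and $k=1$, so only blocks (B) are available. Fix $\rho$ with $s(\rho)=2$. A grouping with $b_l$ blocks $St_l(\rho)\times St_{l-1}(\rho)$, for $l\geq1$, is the same as a finitely supported solution of $n_l(\rho)=b_l+b_{l+1}$ in nonnegative integers. The only finitely supported solution in integers is given by the alternating sums above.
\end{proof}

\begin{rem}
The blocks have a meaning in terms of the Jacquet--Langlands transfer of unitary representations \cite{Ba,BR2}. Let $\tau$ be a unitary cuspidal representation of $GL(m,F)$, and consider the Speh representation $u(St_a(\tau),2k)$, which has a symplectic period by \cite{OS1}. Its transfer is a block (A) if $m$ is even. If $m$ is odd, it is a block (B) when $a=2l+1$, and a block (C) with $\beta=1/2$ when $a=2l$. So, up to twist, the blocks are the transfers of the distinguished Speh representations of the split group. The proofs above do not use this.
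\end{rem}

\begin{rem}
Without unitarity, (N1) and (N2) are not sufficient. For $s(\rho)=2$, the multisegment $[0,2]+[4,4]$ satisfies both, but its representation is not distinguished, by Proposition \ref{exact}. We do not classify the distinguished representations in the whole admissible dual.
\end{rem}

\end{document}
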